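\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{locallemma}{Local Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of Chuet's theorem on frugal colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuet proved that, for fixed $\beta,t\ge2$, every $K_{\beta,t}$-free or $C_{2t}$-free graph of maximum degree $\Delta$ has a $\beta$-frugal colouring with $O(\Delta^{1+1/\beta}/(\log\Delta)^{1/\beta})$ colours. The known proofs are reductions to hypergraph theorems proved by the nibble method. We give a direct proof that uses only first-moment estimates and the Lov\'asz Local Lemma. It handles both cases at once, and applies to every excluded bipartite graph whose degrees on one side are at most $\beta$.
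\end{abstract}

\section{Introduction}

A proper colouring of a graph $G$ is \emph{$\beta$-frugal} if no colour appears more than $\beta$ times in any neighbourhood. Let $\chi_\beta(G)$ be the least number of colours in such a colouring. A graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to $F$.

\paragraph{Previous results.}
Hind, Molloy and Reed \cite{HMR} showed that $\chi_\beta(G)=O(\Delta^{1+1/\beta})$ for graphs of maximum degree $\Delta$. Chuet \cite{Chuet} saved a factor of $(\log\Delta)^{1/\beta}$ when $G$ is $K_{\beta,t}$-free or $C_{2t}$-free, for fixed $\beta,t\ge2$, and showed that the resulting order is optimal even for graphs of large girth. His upper bounds are two reductions to the sparse hypergraph colouring theorem of Li and Postle \cite{LP}. One uses the K\H{o}v\'ari--S\'os--Tur\'an theorem and the other the Erd\H{o}s--Gallai theorem.

Lu, Ying and Song \cite{LYS} gave a second proof, valid for more general colourings. It applies to every excluded connected bipartite graph that becomes a forest after deleting at most $\beta-1$ vertices from one side. It is a reduction to the forbidden-submatching theorem of Delcourt and Postle \cite{DP}. In both proofs, the logarithmic saving comes entirely from the quoted theorem, which rests on a long nibble argument.

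\paragraph{What is new.}
We give a short, self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\beta\ge2$, and let $F$ be a bipartite graph in which all vertices on one side have degree at most $\beta$. If $\Delta$ is sufficiently large in terms of $\beta$ and $F$, then every $F$-free graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\chi_\beta(G)\le 1000\,\beta\,\frac{\Delta^{1+1/\beta}}{(\log\Delta)^{1/\beta}}.
\]
\end{theorem}

Taking $F=K_{\beta,t}$ and $F=C_{2t}$ gives both of Chuet's upper bounds in full, since bounded $\Delta$ is covered by the greedy bound $\Delta^2+1$. The theorem also applies to the $1$-subdivision of $K_n$, which for $n\ge\beta+2$ satisfies the hypotheses of neither \cite{Chuet} nor \cite{LYS}. We do not reprove the more general results of \cite{LYS}, and we have not optimised the constant.

The proof uses no hypergraph colouring or matching theorem and no concentration inequality. The idea is that it suffices to construct \emph{one} random colour class by a local rule. A colour class meets each neighbourhood in at most $\beta$ vertices. This fact and a union bound show that independent copies of the class halve the uncoloured part of a neighbourhood, with failure probability $\exp(-\Delta^{1-o(1)})$. That probability is so small that the Local Lemma applies even if the rule looks as far as distance $\sqrt\Delta$. Repeated halving then costs only a geometric series of colours.

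\paragraph{Borrowed ideas.}
The colour class comes from the weight process of Martinsson and Steiner \cite{MS}. We use the hypergraph update rule of Yu and Zhang \cite{YZ} and an entropy estimate like that of Dhawan \cite{Dhawan}, who follows Johansson. Those papers prove fractional colouring bounds of the same type as Lemma~\ref{lem:process}. We need a version that runs in few parallel rounds, and we prove it in full. Sampling to remove short cycles is as in Duke, Lefmann and R\"odl \cite{DLR}; it is also combined with a capped weight process in \cite{PQX}. Our rich sets are essentially Chuet's special sets, and the greedy embedding in Lemma~\ref{lem:count} is standard (see \cite{AKS}). The main new ingredient is the passage from one local random class to a colouring.

\paragraph{Conventions.}
Fix $\beta$, $F$ and $G$ as in Theorem~\ref{thm:main}. Logarithms are natural. Asymptotic notation refers to $\Delta\to\infty$, with estimates depending only on $\beta$ and $F$. We write $N(v)$ for the neighbourhood of $v$ in $G$, and $N(S)=\bigcap_{v\in S}N(v)$ for the \emph{common} neighbourhood of $S$. A set $I$ is \emph{frugal} if it is independent in $G$ and $|I\cap N(w)|\le\beta$ for every vertex $w$. Put
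\[
R=(\Delta/\log\Delta)^{1/\beta}.
\]
Subsets of frugal sets are frugal, so our task is to cover $V(G)$ by at most $1000\beta\Delta R$ frugal sets. The only result we quote is the following, which is \cite[Lemma~5.1.1]{AS} with each $x_i$ equal to twice the probability of the $i$th event.

\begin{locallemma}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that, for each event, the events sharing a variable with it (itself included) have total probability at most $1/4$. Then with positive probability none of the events occurs.
\end{locallemma}

\section{Few sets have many common neighbours}

This is the only place where we use that $G$ is $F$-free. Let $h=\max\{|V(F)|,\beta\}$.

\begin{lemma}\label{lem:count}
For every vertex $v$ and every $m\ge h$, at most $2^h(h\Delta/m)^\beta$ sets $S\ni v$ satisfy $|N(S)|\ge m$.
\end{lemma}

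\begin{proof}
Call a $\beta$-set $B$ \emph{light} if $|N(B)|<h$. We claim that every $h$-set $Z$ contains a light set. Suppose not. Let $X,Y$ be the sides of $F$, with all degrees in $Y$ at most $\beta$. Map $X$ injectively into $Z$, and embed the vertices $y\in Y$ one at a time. The images of the neighbours of $y$ lie in a $\beta$-subset of $Z$. This subset has at least $h$ common neighbours, so one of them is still available for $y$. We obtain a copy of $F$, a contradiction.

By averaging over $h$-subsets, every set of $n\ge h$ vertices contains at least $\binom n\beta/\binom h\beta\ge(n/h)^\beta$ light sets. Now count the pairs $(S,B)$ with $v\in S$ and $B\subseteq N(S)$ light. Since $B\subseteq N(v)$ and $S\subseteq N(B)$, there are at most $\Delta^\beta2^h$ pairs. Each $S\ni v$ with $|N(S)|\ge m$ occurs in at least $(m/h)^\beta$ of them.
\end{proof}

\section{A random independent set}\label{sec:process}

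Let $H$ be a $(\beta+1)$-uniform hypergraph whose vertices carry labels from $\{1,\dots,T\}$. Two distinct vertices are \emph{$H$-neighbours} if they lie in a common edge. A vertex $v$ is \emph{clean} in $H$ if
\begin{enumerate}
\item[(a)] $v$ and its $H$-neighbours have pairwise distinct labels, and
\item[(b)] no edge avoiding $v$ contains two $H$-neighbours of $v$.
\end{enumerate}
Suppose that every vertex is clean, and let $0<p\le1/4$. We build a set $I$ in $T$ rounds, deciding the vertices of label $i$ in round $i$. Initially $I=\emptyset$ and every vertex $u$ has weight $x_u=p$.

At the start of round $i$, say that a vertex $v$ of label $i$ \emph{threatens} a vertex $u$ of larger label if some edge $e\ni u,v$ has $e\setminus\{u,v\}\subseteq I$. By (a), at most one vertex threatens $u$ in this round. Writing $x$ for the weights at the start of the round, do the following.
\begin{enumerate}
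\item Each $v$ of label $i$ joins $I$ independently with probability $x_v$. Its weight becomes $1$ if it joins, and $0$ otherwise.
\item If $v$ threatens $u$, the weight of $u$ becomes $0$ if $v$ joins, and $x_u/(1-x_v)$ otherwise.
\item If step 2 has raised a weight above $1/2$, that weight is reset to $0$.
\end{enumerate}
At the start of each round, the undecided vertices have weights in $\{0\}\cup[p,1/2]$, so the process is well defined. A zero weight stays zero, and step 2 preserves the conditional mean of each weight.

\begin{lemma}\label{lem:process}
The final set $I$ contains no edge of $H$, and every vertex $u$ satisfies
\[
\PP(u\in I)\ge p\left(1-\frac{4\beta\deg_H(u)\,p^\beta}{\log(1/p)}\right).
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ have the largest and second largest labels in an edge $e$. If all of $e\setminus\{u\}$ joins $I$, then $v$ threatens $u$ and sets its weight to zero. Hence $e\not\subseteq I$.

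Put $x_e=\prod_{u\in e}x_u$. We claim that at the start of every round
\begin{equation}\label{eq:edge}
\EE x_e\le p^{\beta+1}\qquad\text{for every edge }e.
\end{equation}
Equality holds initially. Condition on the history before round $i$. Suppose first that $e$ contains a vertex $v$ of label $i$. By (a), only $v$ can threaten vertices of $e$. The new product is therefore at most $\prod_{u\in e\setminus\{v\}}x_u$ if $v$ joins, and is $0$ otherwise, so its mean is at most $x_e$. Suppose instead that $e$ has no vertex of label $i$. By (b), no vertex threatens two vertices of $e$. The weights in $e$ after step 2 are therefore independent, and their product has mean $x_e$. Step 3 can only lower it. This proves \eqref{eq:edge}.

Now fix $u$. Let $z$ be its weight at the start of its own round or, if its weight is reset in step 3, the value just before the reset. Since step 2 preserves means, $\EE z=p$. Thus
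\begin{equation}\label{eq:loss}
\PP(u\in I)=\EE[z\mathbf 1_{z\le1/2}]=p-\EE[z\mathbf 1_{z>1/2}].
\end{equation}
Let $\varphi(x)=x\log(x/p)$, with $\varphi(0)=0$. When $v$ threatens $u$ through an edge $e$, step 2 increases $\varphi(x_u)$ in conditional expectation by
\[
(1-x_v)\,\varphi\!\left(\frac{x_u}{1-x_v}\right)-\varphi(x_u)
=x_u\log\frac1{1-x_v}\le2x_ux_v=2x_e.
\]
Here we used that $x_v\le1/2$ and that the other vertices of $e$ have weight $1$. There are $\beta\deg_H(u)$ possible pairs $(e,v)$, and each can contribute only in the round of $v$. As $\varphi(p)=0$, inequality \eqref{eq:edge} gives
\[
\EE\varphi(z)\le2\beta\deg_H(u)\,p^{\beta+1}.
\]
Finally, $\varphi(z)\ge0$ because $z=0$ or $z\ge p$. If $z>1/2$, then $\varphi(z)\ge z\log\frac1{2p}\ge\frac z2\log\frac1p$. Hence $\EE[z\mathbf 1_{z>1/2}]\le2\,\EE\varphi(z)/\log(1/p)$, and \eqref{eq:loss} gives the result.
\end{proof}

\section{One random colour class}

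Call $U\subseteq V(G)$ \emph{$\delta$-thin} if $|U\cap N(w)|\le\delta$ for every $w\in V(G)$. The set $U$ will consist of the vertices not yet coloured.

\begin{lemma}\label{lem:class}
Let $U$ be $\delta$-thin, where $\Delta/\log\Delta\le\delta\le\Delta$. There is a random frugal set $I\subseteq U$ with
\[
\PP(v\in I)\ge\frac1{100\,\delta R}\qquad\text{for all }v\in U.
\]
Moreover, $I$ is a function of independent random variables attached to the vertices, and whether $v\in I$ depends only on the variables within distance $\sqrt\Delta$ of $v$ in $G$.
\end{lemma}

\begin{proof}
We take a sparse random sample of $U$, delete a few vertices, and run the process of Section~\ref{sec:process} on the rest. Put
\[
d=\bigl\lceil\Delta^{1/(8\beta^2)}\bigr\rceil,\qquad T=d^4,\qquad Q=\delta\Delta^{1/\beta},\qquad \rho=d^{1/\beta}/Q.
\]
For $2\le s\le\beta$, call an $s$-set $S$ \emph{rich} if $|N(S)|\ge m_s$, where $m_s=\Delta^{(\beta+1-s)/\beta}/T$. Note that $m_s\to\infty$. Let $H$ be the hypergraph on $U$ whose edges are the $(\beta+1)$-sets with a common neighbour in $G$ and no rich subset. A subset of $U$ is frugal if it contains no edge of $G$, no rich set and no edge of $H$.

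\medskip\noindent\emph{Sampling.}
Form $A$ by keeping each vertex of $U$ independently with probability $\rho$. Give each vertex an independent uniform label from $\{1,\dots,T\}$.

We count edges of $H$ by choosing first a common neighbour and then the remaining vertices. A vertex lies in at most $\Delta\delta^\beta=Q^\beta$ edges. For $2\le s\le\beta$, an $s$-set lies in at most $m_s\delta^{\beta+1-s}=Q^{\beta+1-s}/T$ edges (a rich set lies in none). Since $Q\rho=d^{1/\beta}$, we obtain
\begin{equation}\label{eq:degree}
\EE\bigl[\deg_{H[A]}(v)\bigm|v\in A\bigr]\le d.
\end{equation}
For any fixed $W\subseteq U$ with $|W|\le2\beta+1$, summing over the $O(1)$ possibilities for $e\cap W$ likewise gives
\begin{align}
\EE\bigl[\#\{e\in E(H[A]):e\cap W\ne\emptyset\}\bigm|W\subseteq A\bigr]&=O(d),\label{eq:one}\\
\EE\bigl[\#\{e\in E(H[A]):2\le|e\cap W|\le\beta\}\bigm|W\subseteq A\bigr]&=O(d/T).\label{eq:two}
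\end{align}

\medskip\noindent\emph{Deletion.}
Let $A'$ consist of the vertices of $A$ that are clean in $H[A]$ and lie in no edge of $G[A]$ and no rich subset of $A$. Fix $v\in U$ and condition on $v\in A$. We show that $v\in A'$ with probability $1-o(1)$.

By Lemma~\ref{lem:count}, $v$ lies in $O((\Delta/m_s)^\beta)=O(T^\beta\Delta^{s-1})$ rich $s$-sets. So the expected number of edges of $G[A]$ and rich subsets of $A$ containing $v$ is at most
\[
\Delta\rho+\sum_{s=2}^{\beta}O\bigl(T^\beta(\Delta\rho)^{s-1}\bigr).
\]
This is $o(1)$, because $T^\beta\Delta\rho\le d^{5\beta}\Delta^{-1/\beta}\log\Delta=O(\Delta^{-3/(8\beta)}\log\Delta)$.

If $v$ is not clean in $H[A]$, then $H[A]$ has edges $f,f'\ni v$, possibly equal, whose union $W$ has the following property:
\begin{center}
$(*)$\quad two vertices of $W$ share a label, or $2\le|e\cap W|\le\beta$ for some edge $e$ of $H[A]$.
\end{center}
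This is clear if (a) fails. Suppose that (b) fails for an edge $e\not\ni v$. If some edge $f\ni v$ of $H[A]$ has $|e\cap f|\ge2$, take $f'=f$; then $|e\cap W|\le\beta$ because $v\notin e$. Otherwise take edges $f,f'$ joining $v$ to two distinct vertices of $e$; then $|e\cap W|=2$.

By \eqref{eq:degree}, and \eqref{eq:one} applied to $f$, the expected number of pairs of edges $f,f'\ni v$ in $H[A]$ is $O(d^2)$. Given that a particular pair lies in $A$, property $(*)$ has probability $O(1/T+d/T)$, by \eqref{eq:two}. So $v$ fails to be clean with probability $O(d^3/T)=o(1)$, as required.

\medskip\noindent\emph{Selection.}
Every vertex of $A'$ remains clean in $H[A']$. Run the process of Section~\ref{sec:process} on $H[A']$ with
\[
p=\left(\frac{\log d}{16\beta^2d}\right)^{1/\beta},
\qquad\text{so that}\qquad
\frac{4\beta d\,p^\beta}{\log(1/p)}=\frac14+o(1).
\]
Its output $I$ is frugal. Apply Lemma~\ref{lem:process}, and average over $A$ and the labels using \eqref{eq:degree}. This gives
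\[
\PP(v\in I)\ge\rho p\left(\PP(v\in A'\mid v\in A)-\frac14-o(1)\right)
\ge\frac{\rho p}2
\ge\frac1{2Q}\left(\frac{\log\Delta}{128\beta^4}\right)^{1/\beta}
\ge\frac1{100\,\delta R},
\]
since $128\beta^4\le50^\beta$ for $\beta\ge2$.

\medskip\noindent\emph{Locality.}
Attach to each $v\in U$ the indicator of $v\in A$, its label, and a uniform $\xi_v\in[0,1]$. In step 1, let $v$ join $I$ if $\xi_v<x_v$. Two vertices in an edge of $H$ or in a rich set are at distance at most $2$ in $G$. Hence membership in $A'$ is determined by the variables within distance $4$. In each round, the new weight of a vertex is determined by the current weights and the variables of that vertex and its neighbours in $H[A']$. Each round thus adds at most $2$ to the distance. The final weight of $v$ records whether $v\in I$, so this is determined within distance $2T+4\le\sqrt\Delta$.
\end{proof}

\section{From one class to a colouring}

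\begin{lemma}\label{lem:halve}
Let $U$ be $\delta$-thin, where $\Delta/\log\Delta\le\delta\le\Delta$. There are $q=\lceil400\beta\delta R\rceil$ frugal sets whose removal from $U$ leaves a $(\delta/2)$-thin set.
\end{lemma}

\begin{proof}
Take $q$ independent copies of the set $I$ from Lemma~\ref{lem:class}. For $w\in V(G)$, let $\mathcal B_w$ be the event that more than $\delta/2$ vertices of $U\cap N(w)$ lie in none of the copies.

Fix $S\subseteq U\cap N(w)$ with $|S|>\delta/2$. Since $I$ is frugal, we always have $|I\cap S|\le\beta$. Therefore
\[
\PP(I\cap S\ne\emptyset)\ge\frac{\EE|I\cap S|}{\beta}\ge\frac1{200\beta R},
\]
and all $q$ copies miss $S$ with probability at most $\exp(-2\delta)$. There are at most $2^\delta$ choices of $S$, so $\PP(\mathcal B_w)\le\exp(-\delta)$.

The event $\mathcal B_w$ depends only on variables within distance $\sqrt\Delta+1$ of $w$. It thus shares variables with at most $\Delta^{2\sqrt\Delta+3}=\exp(o(\delta))$ of the events $\mathcal B_{w'}$. By the Local Lemma, some outcome avoids all the events.
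\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $V(G)$ is $\Delta$-thin. Apply Lemma~\ref{lem:halve} to the uncovered vertices with $\delta=\Delta,\Delta/2,\Delta/4,\dots$, for as long as $\delta\ge\Delta/\log\Delta$. This uses at most
\[
401\beta R\,(\Delta+\Delta/2+\Delta/4+\cdots)=802\beta\Delta R
\]
frugal sets. The remaining set $U$ is $\delta_0$-thin, where $\delta_0=\Delta/\log\Delta$.

Colour the vertices of $U$ independently and uniformly with $k=\lceil\Delta R\rceil$ new colours. For each edge of $G[U]$, and each $(\beta+1)$-subset of $U$ with a common neighbour in $G$, consider the event that it is monochromatic. The events involving a given vertex have total probability at most
\[
\frac{\delta_0}{k}+\frac{\Delta\delta_0^\beta}{k^\beta}
\le\frac1{R\log\Delta}+(\log\Delta)^{1-\beta}=o(1).
\]
Each event involves at most $\beta+1$ vertices, so the Local Lemma gives a partition of $U$ into at most $k$ frugal sets. Altogether we have used at most $802\beta\Delta R+\lceil\Delta R\rceil\le1000\beta\Delta R$ frugal sets.
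\end{proof}

\end{document}
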